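# Finite-Size Scaling of Damage in Ordered and Critical Random Dynamical Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors, the mean long-time damage $\bar d$ caused by one flipped bit in a quenched random Boolean network with $N$ nodes and mean connectivity $1\le K\le K_c=2$. We prove that $\bar d\asymp L^3/N+L^7/N^2$, where $L=\min\{2/(2-K),N^{1/3}\}$. The second term is produced by rare pairs of coupled feedback loops. It follows that the connectivity of marginal damage spreading approaches $K_c$ as $N^{-2/7}$, while the point $K_s$ where the damage curves of different sizes cross approaches $K_c$ as $N^{-1/3}$. The limits 1.90 and 1.87 inferred from simulations are therefore finite-size effects. For random threshold networks outside a narrow critical window, we prove the same upper bound up to a logarithm, which excludes the corresponding limits there.

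---

Random Boolean networks (RBN) [1] and random threshold networks (RTN) [2] are standard models of gene regulation and neural dynamics. The annealed approximation [3], which redraws the network at every update, predicts a transition from order to chaos at a mean connectivity $K_c$. In the quenched model the network stays fixed, and its feedback loops can store a perturbation forever.

Rohlf, Gulbahce and Teuscher [4] studied the sparse percolation limit, in which a single bit is flipped however large the network is. Their simulations indicated that the mean long-time damage $\bar d$ is independent of $N$ at $K_s\approx1.87$ for RBN and $1.725$ for RTN. They also concluded that the solution $K_c^{sparse}(N)$ of $\bar d=1$ tends to $1.904$ and $1.756$, respectively. All four values lie below the annealed ones. The conclusion was maintained in a study with $N$ up to 16384 [5], and was adopted in work on spatial networks [6].

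Earlier theory does not decide the matter. Lynch [7] proved that, at or below the annealed threshold, a flip dies within $O(\log N)$ steps with probability $1-o(1)$; see also [8]. But $\bar d$ is determined entirely by the exceptional events. Scaling arguments give $N^{2/3}$ nonfrozen nodes at criticality [9,10]. They give a probability of changing the attractor of order $1/N$ in the ordered phase and $N^{-1/3}$ at $K_c$ [11], and thus suggest $\bar d\sim1/N$ and $\bar d\sim N^{1/3}$. In this letter we prove a law that connects these two limits. It contains a term which, to our knowledge, has not been predicted, and this term determines $K_c^{sparse}(N)$.

We begin with the models. Each ordered pair $j\to i$ of nodes, including $j=i$, is a link independently with probability $p=K/N$. In a RBN, node $i$ applies a uniformly random Boolean function $f_i$ to its inputs. In a RTN, states are $\pm1$, links carry independent uniform weights $\pm1$, and $f_i$ is the sign of the weighted input sum, with $\mathrm{sgn}(0)=+1$. The input set and function of a node form its *rule*. Updates are synchronous.

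One replica starts from a uniformly random state $x$, the other from $x$ with a given node $v$ flipped. Let $D_t$ be the set of nodes on which they differ at time $t$, and put
$$\bar d(t)=\mathbb E|D_t|,\qquad \bar d=\lim_{t\to\infty}\frac1t\sum_{s<t}\bar d(s).\tag{1}$$
The limit exists because the dynamics is eventually periodic, and it is a polynomial in $K$. The annealed sensitivity is
$$\lambda=K/2\quad\text{(RBN)},\qquad \lambda=Ke^{-K}[I_0(K)+I_1(K)]\quad\text{(RTN)},\tag{2}$$
where $I_0,I_1$ are modified Bessel functions. It increases with $K$ at a positive rate, and equals one at $K_c=2$ and $K_c\approx1.849$, respectively. For $K\le K_c$ we set
$$\epsilon=1-\lambda,\qquad L=\min\{1/\epsilon,\,N^{1/3}\}.\tag{3}$$
Throughout, $N$ is large, and $c,C$ are positive absolute constants that may change from line to line. The symbol $\asymp$ means equality up to such factors.

***Results.*** Our main result is that, for RBN and uniformly in $1\le K\le2$,
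$$\boxed{\ \bar d\asymp\frac{L^3}{N}+\frac{L^7}{N^2}\ }\tag{4}$$
The upper bound holds at every time, in the form
$$\bar d(t)\le C\left[e^{-ct/L}+\frac{L^3}{N}+\Lambda\,\frac{L^7}{N^2}\right].\tag{5}$$
Here $\Lambda=1$ for RBN with $0<K\le2$, and $\Lambda=\ln(2L)$ for RTN with $\epsilon\ge N^{-1/3}\ln N$. In both models we also have $\bar d\ge\frac12p(1-p)^{N-1}\ge cK/N$, since $v$ may have itself as its only input and copy or invert it.

Three consequences follow. First, for RBN the exponent $\gamma(K)=\lim_{N\to\infty}\ln\bar d/\ln N$, fitted in [4] by a function passing through zero at $K_s$, has a jump:
$$\gamma(K)=-1\quad(0<K<2),\qquad\gamma(2)=1/3.\tag{6}$$
For RTN, too, $\gamma=-1$ for all $0<K<K_c$.

Second, for RBN the equation $\bar d=1$ has a solution in $(0,2]$ by continuity. Every such solution has $L\asymp N^{2/7}$, so that
$$2-K_c^{sparse}(N)\asymp N^{-2/7}.\tag{7}$$
For RTN, $\bar d<1$ whenever $K\le K_c-CN^{-2/7}(\ln N)^{1/7}$.

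Third, compare RBN of sizes $N$ and $bN$, with $b$ a sufficiently large fixed integer. By (4), the larger network has less damage if $\epsilon\ge N^{-1/3}$ and more if $\epsilon\le(bN)^{-1/3}$. The two curves therefore cross, and every crossing $(K_s,d_s)$ with $1\le K_s\le2$ satisfies
$$2-K_s\asymp N^{-1/3},\qquad d_s\asymp N^{1/3}.\tag{8}$$

We now prove (4) and (5). The difficulty is that damage revisits nodes whose rules have already shaped the trajectory. We handle it by declaring the states of selected nodes unknown at all times. This combines three-valued logic, used for the frozen core in [7,12], with the idea of the cavity method.

*(i) Clamped dynamics.* A ternary state $y$ assigns to each node a bit or a star $*$. Let $\#y$ be its number of stars. A completion of $y$ replaces the stars by bits. We write $y\preceq y'$ if every completion of $y$ is one of $y'$. Let $f_i(y)$ be the common value of $f_i$ on all completions, or $*$ if there is no common value. This map is monotone. For fixed $y$,
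$$\mathbb P[f_i(y)=*]\le\lambda\,\#y/N.\tag{9}$$

For RBN, a node with $k$ starred inputs is undetermined with probability $1-2^{1-2^k}\le k/2-\frac18\mathbf 1_{k\ge2}$, which gives (9). The left side of (9) increases with $K$. At $K=2$ and $\#y\ge2$ we have $\mathbb P[k\ge2]\ge c(\#y/N)^2$. Hence, for some constant $c_*>0$,
$$\mathbb P[f_i(y)=*]\le\psi(\#y/N)+1/N,\qquad\psi(a)=\frac{a}{1+c_*a}.\tag{10}$$

For RTN, let $X$ be the number of starred inputs plus the weighted sum of the other inputs. That sum is symmetric and independent of the number of starred inputs, so the probability in (9) equals $\mathbb P[X>0]-\mathbb P[X<0]$. Starring one more node increases it by
$$\frac p2\big(2\,\mathbb P[X'=0]+\mathbb P[|X'|=1]\big)=p\int_{-\pi}^{\pi}(1+\cos\theta)\,\mathbb Ee^{i\theta X'}\frac{d\theta}{2\pi},$$
where $X'$ omits that node. Each of the $N-1$ independent factors of $\mathbb Ee^{i\theta X'}$ has modulus at most $e^{-p(1-p)(1-\cos\theta)}$. Thus (9) holds with $\lambda$ replaced by $Ke^{-K'}[I_0(K')+I_1(K')]$, where $K'=(N-1)p(1-p)$. We use this value from now on, which changes $L$ by a factor $1+o(1)$. In both models, $K\le2\lambda\le2$.

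Let $S$ be a set of $m$ nodes, held at $*$ forever, and update all other nodes. Call the resulting trajectory $y_t^S$ if the other nodes start from $x$, and $z_t^S$ if they start from $*$. By induction:

- Neither trajectory depends on the rules of the nodes in $S$.
- Both increase with $S$. Also, $y_t^S\preceq z_t^S$, and $z_t^S$ decreases with $t$.
- If $v\in S$, both replicas at time $t$ are completions of $y_t^S$. In particular, $|D_t|\le\#y_t^S$.

Fix an integer $r\ge1$ and write $\|Y\|_r=(\mathbb E|Y|^r)^{1/r}$. For either trajectory, let $M_t(m)$ be the maximal $r$-norm of the number of stars at time $t$, over $|S|\le m$. Let $J$ count the stars outside $S$ at time $t+1$.

To bound the probability that $r$ given nodes outside $S$ are all stars at time $t+1$, add them to $S$. This can only add stars at time $t$, and it makes that state independent of their rules. By (9),
$$\mathbb E(J-r)_+^r\le\mathbb E[J(J-1)\cdots(J-r+1)]\le[\lambda M_t(m+r)]^r.$$
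Therefore
$$M_{t+1}(m)\le m+r+\lambda M_t(m+r),\tag{11}$$
and iteration gives
$$\|\#y_t^S\|_r\le\sum_{k=0}^t\lambda^k[m+(k+1)r].\tag{12}$$
The same bound holds for $z_t^S$ with $\lambda^tN$ added.

For RBN we may use (10) instead. The function $u\mapsto\psi(u^{1/r})^r$ is concave, so $\|\psi(a)\|_r\le\psi(\|a\|_r)$. The last term in (11) then becomes $1+N\psi(M_t(m+r)/N)$. The function $\psi$ is increasing with slope at most one, and its $t$th iterate at 1 is $1/(1+c_*t)$. Hence, for $t\ge1$,
$$\|\#z_t^S\|_r\le\frac N{c_*t}+t(m+2tr).\tag{13}$$

It follows that, in both models and for all $t$,
$$\|\#y_t^S\|_r\le C(mL+rL^2).\tag{14}$$
Indeed, (12) gives this if $L=1/\epsilon$ or $t\le L$. Otherwise $L=N^{1/3}$, and we apply (13) to $z^S_{\lceil L\rceil}\succeq y_t^S$.

Put $\tau=\lceil64L/c_*\rceil$ for RBN and $\tau=\lceil L\ln(64L)\rceil$ for RTN. Define the *background* $b_t^S$ as $y_t^S$ for $t<\tau$ and as $z_\tau^S$ for $t\ge\tau$. Then $y_t^S\preceq b_t^S$, and the preceding bounds give a constant $C_0$ with
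$$\|\#b_t^S\|_r\le\frac N{64L}+C_0(mL+rL^2).\tag{15}$$
We write $a_t^S=\#b_t^S/N$.

*(ii) Diagrams.* A link $j\to i$ is *open* in $y$ if flipping $j$ changes $f_i$ in some completion of $y$. This property is monotone in $y$. If the link is open, then either the flip changes $f_i$ in a completion chosen in advance, or $i$ has both $j$ and another starred node as inputs. By (9), the probability is at most
$$\lambda/N+p^2\,\#y\le(\lambda/N)(1+4\,\#y/N).$$

Let $n=\lceil c_0N/L^2\rceil$, where $c_0<1/4$ is chosen so that $\beta=96c_0C_0\le1/(4e)$. For any times $t_1,\dots,t_\ell$ with $\ell\le3n$, put $\Pi^S=\prod_k(1+4a_{t_k}^S)$. We claim that
$$\|\Pi^S\|_4\le2e^{(\ell+m)/8L}.\tag{16}$$
To see this, note that $(\Pi^S)^4\le e^Y$ with $Y=16\sum_ka^S_{t_k}$. By (15), $\|Y\|_r\le\alpha+\beta r$ with $\alpha=(\ell+m)/4L$. Expanding the exponential gives
$$\mathbb Ee^Y\le e^{2\alpha}+\sum_{r\ge1}(2e\beta)^r\le2e^{2\alpha}.$$

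A *diagram* $\Gamma$ is a set of $\ell\le3n$ distinct possible links, each with a time attached. At most four of them may share their end node with another. Let $S$ contain its nodes. We say that $\Gamma$ *occurs* if all its links exist and each link with an unshared end node is open in $b^S$ at its time.

Let $W\ge0$ depend only on $x$ and the rules outside $S$. Given these data, the rules in $S$ are independent. We also have $\lambda^\ell\le Ce^{-\ell/L}$, because either $L=1/\epsilon$ or $n\le CL$. Therefore
$$\mathbb E[W\mathbf 1_\Gamma]\le C(\lambda/N)^\ell\,\mathbb E[W\Pi^S]\le C\|W\|_2\,N^{-\ell}e^{(m-7\ell)/8L}.\tag{17}$$
If $\Gamma$ is connected and $S$ is its node set, then $m\le\ell+1$, and (14) gives
$$\mathbb P[\Gamma]\le CN^{-\ell}e^{-\ell/2L},\qquad\mathbb E[\#y_t^S\,\mathbf 1_\Gamma]\le CL^2N^{-\ell}e^{-\ell/2L}.\tag{18}$$

*(iii) Upper bound.* Suppose $i\in D_{s+1}$. Pass from one replica at time $s$ to the other, one differing bit at a time. Some flip $j\in D_s$ changes $f_i$, so $j\to i$ is open in $y_s^S$, and hence in $b_s^S$, for every $S\ni v$. Every node of $D_t$ is thus the end of a *damage walk* of $t$ such steps from $v$. We attach to each link of a walk the time of its first use.

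Call a step *closing* if it uses a new link and reaches a node visited before. A walk is self-avoiding until its first closing step, say step $\ell_1$, which has $\ell_1$ possible targets. It then circles the resulting loop. It may leave at some time $\theta$, which determines the node of departure. After that it passes through new nodes until its next closing step. Let $\ell_2$ be the number of links in this second run. For a diagram with $\ell$ links and $k$ closing steps, the nodes other than $v$ can be chosen in at most $N^{\ell-k}$ ways.

Call a walk *plain* if it has at most one closing step and at most $2n$ nodes. For a plain walk with a closing step, $\theta=t-\ell_2$. By (18), the expected number of ends of plain walks is at most
$$Ce^{-t/2L}+\frac CN\sum_{\ell_1\ge1,\ \ell_2\ge0}\ell_1e^{-(\ell_1+\ell_2)/2L}\le Ce^{-t/2L}+\frac{CL^3}N.\tag{19}$$

If some damage walk is not plain, stop it at its second closing step or at its $(n+1)$th node, whichever comes first. Then bound all of $|D_t|$ by $\#y_t^S$. The background is constant from time $\tau$ on, so for $\theta\ge\tau$ only the node of departure matters. There are thus at most $\tau+\ell_1$ distinct departures. Walks stopped at a second closing step contribute at most
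$$\frac{CL^2}{N^2}\sum_{\ell_1,\ell_2\ge1}\ell_1(\tau+\ell_1)(\ell_1+\ell_2)\,e^{-(\ell_1+\ell_2)/2L}\le\frac{C\Lambda L^7}{N^2}.\tag{20}$$
Walks stopped at their $(n+1)$th node contribute at most
$$CL^2\left[1+\frac{n^2(\tau+n)}N\right]e^{-n/2L}.\tag{21}$$
For RTN we have $n/L\ge c(\ln N)^3$, so (21) is $O(1/N)$. This proves (5) for RTN.

For RBN, put $\xi=N/L^3\ge1$, so that $n\asymp\xi L$. We will improve (21) by a factor $C/L$. It then becomes $CL\xi^2e^{-c\xi}\le CL/\xi^2=CL^7/N^2$, which proves (5). If $K<1$, then $L\le2$ and no improvement is needed.

Let $T=\min\{\lceil L\rceil,n\}\asymp L$. Since the walk is not plain, after its $(n+1)$th node it either closes within $T$ steps or makes $T$ steps through new nodes. In the first case we extend the diagram to that closing step, which supplies a factor $CTn/N\le C/L$. The second case requires a survival estimate.

*(iv) Survival.* Let $1\le K\le2$. Fix the $\ell\in\{n,n+1\}$ times of the stopped diagram and the time $s$ at which it ends. For any set $S$ and $0\le u\le T$, define
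$$w_u^S=\#y_t^S\;\Pi^S\prod_{0\le u'<u}(1+4a^S_{s+u'}),\qquad B=L^2e^{\ell/8L}.$$
This weight increases with $S$. By (14) and (16), $\|w_u^S\|_2\le CBe^{m/4L}$.

For $j\in S$, let $E_u^S(j)$ be the event that a path of $T-u$ links leaves $j$ at time $s+u$ and runs through distinct nodes outside $S$, each link being open in $b^S$ at its time. This event does not depend on the rules in $S$. By symmetry, $q_u(m)=\mathbb E[w_u^S\mathbf 1_{E_u^S(j)}]$ depends on $S$ and $j$ only through $m$. We claim that
$$q_0(m)\le CBL^{-1}e^{3m/8L}\qquad(m\ge T).\tag{22}$$
By the first inequality in (17), each stopped diagram then contributes at most
$$C(\lambda/N)^\ell q_0(n+1)\le CLN^{-\ell}e^{-n/2L},$$
which is the required gain over (18).

To prove (22), let $O$ be the set of nodes outside $S$ that have $j$ as an input. Put $S'=S\cup O$ and $\pi_k=\mathbb P[|O|=k]$. The first step of the path enters $O$.

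If the path enters $O$ again, it forms a diagram together with a second link from $j$. Add its nodes to $S$, apply (17) with the enlarged weight as $W$, and sum over at most $T$ lengths. Such paths contribute at most $CBe^{3m/8L}T/N\le CBe^{3m/8L}/L^2$. For every other path, there is an $i\in O$ such that $j\to i$ is open in $b^{S'}_{s+u}$ and $E^{S'}_{u+1}(i)$ holds.

Condition on $O$. The nodes outside $S'$ are then conditioned not to read $j$. Such a rule is obtained from an unconditioned one by substituting 0 for the input $j$. Since $j$ is a star, undoing the substitution only adds stars and open links. For an upper bound we may therefore drop this conditioning.

Given $x$ and the rules outside $S'$, the links $j\to i$ with $i\in O$ are open independently, with probabilities between $\frac12$ and $\frac12(1+4a^{S'}_{s+u})$. Use the union bound when $|O|\ne2$ and inclusion–exclusion when $|O|=2$. Since $w_{u+1}\le5w_u$,
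$$q_u(m)\le\sum_k\pi_k\frac k2\,q_{u+1}(m+k)-\frac{\pi_2}{20}R+\frac{CBe^{3m/8L}}{L^2}.\tag{23}$$
Here $R$ is the expectation of $w_{u+1}^{S'}$ on the event that $E_{u+1}^{S'}$ holds for two given nodes of a set $S'$ of size $m+2$.

Let $Z$ be the fraction of nodes of $S'$ for which $E_{u+1}^{S'}$ holds. These nodes are exchangeable, and $Z^2\ge2\eta Z-\eta^2$. Hence, for $0\le\eta\le1$,
$$R\ge\mathbb E[w_{u+1}^{S'}Z^2]-\frac{q_{u+1}(m+2)}{m+2}\ge\Big(2\eta-\frac1{m+2}\Big)q_{u+1}(m+2)-C\eta^2Be^{m/4L}.$$

Put $Q_u=B^{-1}\max_{m\ge T}e^{-3m/8L}q_u(m)$, so that $Q_u\le C$. Sets with $m>N/2$ contribute at most $Ce^{-N/16L}\le C/L^2$ to this maximum. For the others, $\pi_2\ge c$ and $\sum_k\pi_k\frac k2e^{3k/8L}\le1+C/L$. After inserting the bound on $R$ into (23), the total coefficient of $q_{u+1}(m+2)$ is still nonnegative. Thus
$$Q_u\le(1+C/L-c\eta)\,Q_{u+1}+C\eta^2+C/L^2.$$
Choosing $\eta$ to be a small multiple of $Q_{u+1}$ yields
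$$Q_u\le Q_{u+1}-cQ_{u+1}^2+C/L^2.$$
While $Q$ exceeds a suitable $C_1/L$, its reciprocal grows by at least $c/2$ per step. Once it is below $C_1/L$, it never exceeds $C_1/L+C/L^2$. After $T\asymp L$ steps we have $Q_0\le C/L$, which is (22).

*(v) Lower bound.* Consider RBN with $1\le K\le2$. Let $h=\lfloor c_1L\rfloor$, with a small constant $c_1\le c_0$ chosen below. If $h<2$, then $L$ is bounded and the bound $\bar d\ge c/N$ suffices. Otherwise we use two kinds of *motif*:

- **One loop.** A tail $v=v_0\to v_1\to\cdots$ ends on a directed loop of length $k_1$. An exit path leads from this loop to a node $o$.
- **Two loops.** The tail ends on a loop of length $k_1$. A bridge path leads from it to a second loop, whose length $k_2$ is coprime to $k_1$. The exit path starts on the second loop.

All path and loop lengths lie in $(h,2h]$, and the parts share only their attachment nodes. Counting lengths and departure points, there are at least $h^4$ shapes of the first kind and $ch^7$ of the second. A shape with $\ell\le10h$ links can be placed in at least $cN^{\ell-1}$ or $cN^{\ell-2}$ ways, respectively.

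Fix a placed motif with node set $S$. Consider the walks that leave some $v_s$ at time $s<h$, then stay outside $S$, end by time $h$, and use links open in $y^S$ at their times. Let $P$ be the set of their ends. To each $i\in S$ assign a reference state, which is $y_s^S$ if $i=v_{s+1}$ with $s<h$, and $z_h^S$ otherwise. Let $F_i$ consist of $S$, $P$, the stars of $z_h^S$, and the stars of this reference state.

The motif is *realized* if each $i\in S$ satisfies two conditions:

1. It has its motif inputs and no other input in $F_i$.
2. With its other inputs set to their reference values, $f_i$ is the XOR of its motif inputs or the negation of that XOR.

Given the first condition, the second has probability $1$, $\frac12$ or $\frac18$ for zero, one or two motif inputs. The sets $F_i$ and the reference states depend only on $x$ and the rules outside $S$. Given these data, the probability of realization is at least
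$$c\,(\lambda/N)^\ell\exp\Big(-2p\sum_{i\in S}|F_i|\Big).$$
Here $\lambda^\ell\ge c$, since $\lambda\ge\frac12$ and $\epsilon\ell\le10$.

Apply (17) to the walks that define $P$, adding their nodes to $S$. The expected number of self-avoiding ones is at most $Ch^2$. The probability that one of them repeats a node is at most $Ch^3/N$, by summing over its start, its first closing time and the target. These constants do not depend on $c_1$, so we may choose $c_1$ to make this probability at most $\frac14$.

By (13) and (14), $z_h^S$ and each reference state have at most $CN/h$ stars on average. Markov's inequality now gives $\sum_i|F_i|\le CN$ with probability at least $\frac12$. Each motif is therefore realized with probability at least $cN^{-\ell}$.

On this event the damage in $S$ is known exactly. For $t\le h$, induction shows that $D_t\cap S=\{v_t\}$ and that each node of $D_t\setminus S$ ends, at time $t$, one of the walks defining $P$. In the induction step, no non-motif input of a node in $S$ is damaged, and $v_{t+1}$ copies or inverts $v_t$. From time $h$ on, all non-motif inputs keep their values in $z_h^S$ in both replicas. The nodes $v_0,\dots,v_h$ are undamaged after time $h$, and the damage on the rest of the motif evolves linearly modulo 2.

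A single damaged bit thus enters the first loop and circulates forever. With one loop, $o$ is damaged a fraction $1/k_1\ge1/(2h)$ of the time.

With two loops, the damage indicator at the entrance of the second loop obeys $\delta(t)=\delta(t-k_2)\oplus\chi(t)$ for large $t$. Here $\chi(t)=1$ on exactly one residue class modulo $k_1$. By coprimality,
$$\delta(t+k_1k_2)=\delta(t)\oplus\bigoplus_{k=1}^{k_1}\chi(t+kk_2)=\delta(t)\oplus1.$$
So $o$ is damaged exactly half of the time.

Finally, at most one motif ending at a given $o$ is realized. All nodes of a realized motif are damaged at some time, and their non-motif inputs never are. The motif is therefore exactly the part of the network upstream of $o$ within the set of ever-damaged nodes. Summing over motifs gives
$$\bar d\ge c\left(\frac{h^4}{N}\cdot\frac1{2h}+\frac{h^7}{N^2}\cdot\frac12\right).$$
This completes the proof of (4).

***Discussion.*** The exponents in (4) count the free parameters of a motif. Each free length or position contributes a factor $L$, and each loop costs $1/N$. A single loop only stores the flipped bit, which costs a further factor $1/L$. A second loop coupled by XOR multiplies the bit until half of the loop is damaged on average. Cross-linked loops were studied by Kaufman and Drossel [13] for their attractors. We find that they set the order of the mean damage once $L\gg N^{1/4}$, well outside the critical window. This is why $K_c^{sparse}$ and $K_s$ have different shift exponents.

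The sparse percolation limit thus has no threshold of its own below $K_c$. Convergence is slow, however: $N^{-2/7}$ is about $0.14$ at $N=10^3$ and $0.06$ at $N=16384$. This may explain why the data of [4,5] appeared to saturate, although our constants are not explicit and we make no numerical comparison. The proposal of [4] that robustness keeps finite networks slightly subcritical survives in a quantitative form. On the ordered side, the mean damage of RBN stays bounded exactly when $2-K$ is at least of order $N^{-2/7}$.

We have not treated $K>K_c$. We also have no matching lower bound for RTN near $K_c$. A single threshold node cannot compute XOR, so the shift exponent of $K_c^{sparse}$ in that model remains open.

---

[1] S. A. Kauffman, J. Theor. Biol. **22**, 437 (1969).

[2] T. Rohlf and S. Bornholdt, Physica A **310**, 245 (2002).

[3] B. Derrida and Y. Pomeau, Europhys. Lett. **1**, 45 (1986).

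[4] T. Rohlf, N. Gulbahce and C. Teuscher, Phys. Rev. Lett. **99**, 248701 (2007); values quoted from arXiv:cond-mat/0701601.

[5] T. Rohlf, N. Gulbahce and C. Teuscher, arXiv:0804.4498.

[6] Q. Lu and C. Teuscher, arXiv:0904.4052.

[7] J. F. Lynch, *Critical points for random Boolean networks*, arXiv:nlin/0110036.

[8] C. Seshadhri, Y. Vorobeychik, J. R. Mayo, R. C. Armstrong and J. R. Ruthruff, Phys. Rev. Lett. **107**, 108701 (2011).

[9] J. E. S. Socolar and S. A. Kauffman, Phys. Rev. Lett. **90**, 068702 (2003).

[10] V. Kaufman, T. Mihaljev and B. Drossel, Phys. Rev. E **72**, 046124 (2005).

[11] C. Fretter and B. Drossel, arXiv:0801.3784.

[12] H. Flyvbjerg, J. Phys. A **21**, L955 (1988).

[13] V. Kaufman and B. Drossel, arXiv:cond-mat/0410546.
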